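\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Checkerboard discrepancy for circles of a single radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the cells of the unit grid black and white, and measure a circle by the absolute difference of its black and white lengths. Kolountzakis and Parissis showed that this discrepancy is at least $c\sqrt t$ for some circle of radius $t$ or $2t$. We prove that one radius already forces polynomial discrepancy: for every coloring and every $t\ge1$, some full circle of radius exactly $t$ has discrepancy at least $ct^\gamma$, where $c,\gamma>0$ are absolute. We also construct, for every large $t$, a coloring in which all circles of radius $t$ have discrepancy at most $\sqrt t\exp(-c(\log\log t)^2)$. Thus the bound $\sqrt t$ does not survive the removal of the second radius, even if any fixed power of $\log t$ is conceded.
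\end{abstract}
\maketitle

\section{Introduction.}

A \emph{checkerboard coloring} is a function $f:\R^2\to\{-1,+1\}$ which is constant on every cell $Q_p=p+[0,1)^2$, $p\in\Z^2$. Let $\sigma_t$ be arc-length measure on the circle of radius $t$ about the origin. The discrepancy of the circle with center $x$ and radius $t$ is $|f*\sigma_t(x)|$, and we study
\[
D_t(f)=\sup_{x\in\R^2}|f*\sigma_t(x)|,\qquad \Delta(t)=\inf_f D_t(f).
\]
Kolountzakis \cite{K} found, in every coloring, arbitrarily long segments whose discrepancy is at least a constant times the square root of their length. Iosevich and Kolountzakis \cite{IK} obtained a similar result for circular arcs. Full circles were reached by Kolountzakis and Parissis \cite{KP}, whose main theorem reads
\begin{equation}\label{e.KP}
\max\{D_t(f),D_{2t}(f)\}\ge c\sqrt t,\qquad t\ge1.
\end{equation}
As in Montgomery's theorem on disks \cite[Chapter 6]{M}, the second radius compensates for the zeros of $\hat\sigma_t$. For one radius, \cite{KP} produces only an arc of large discrepancy and leaves the case of full circles open. For point sets on spheres and related spaces, single radius bounds are known at suitably chosen radii \cite{BMS,BGGM}. They use the discreteness of the spectrum, whereas our coloring may be adapted to the zeros of $\hat\sigma_t$ after $t$ is chosen. We know of no published bound that gives even $\Delta(t)\to\infty$. Our first result is a power bound at every radius.

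\begin{theorem}\label{t.lower}
There are absolute constants $c,\gamma>0$ such that, for every checkerboard coloring $f$ and every $t\ge1$, some full circle of radius exactly $t$ has discrepancy at least $ct^\gamma$.
\end{theorem}

Our second result shows that the second radius in \eqref{e.KP} is needed for every large $t$, and that it is worth more than any power of $\log t$.

\begin{theorem}\label{t.upper}
There is an absolute constant $c>0$ such that for every sufficiently large $t$ some checkerboard coloring $f$ satisfies
\[
D_s(f)\le\sqrt t\,\exp\big(-c(\log\log t)^2\big)\qquad\text{whenever }|s-t|\le \exp\sqrt{\log t}.
\]
\end{theorem}

Theorem \ref{t.lower} follows from two statements. The first uses the grid to show that small discrepancy forces a short boundary between the colors. Here $|\nabla f|$ is the total variation measure, which is twice the length measure on that boundary.

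\begin{theorem}\label{t.perimeter}
Let $\eta>0$ and $t\ge1$. For every checkerboard coloring $f$ and every square $S$ of side $t$ we have $|\nabla f|(S)\le C_\eta\, t^{1+\eta}D_t(f)^2$.
\end{theorem}

The second does not involve the grid.

\begin{theorem}\label{t.continuum}
There is $\ep\in(0,1)$ such that, for all large $T$, no function $f:\R^2\to\{-1,+1\}$ of locally bounded variation satisfies both
\begin{equation}\label{e.hyp}
\|f*\sigma_T\|_\infty\le T^{-10}\quad\text{and}\quad |\nabla f|(S)\le T^{1+\ep}\ \text{ for all squares $S$ of side $T$}.
\end{equation}
\end{theorem}

The idea is that the first condition makes each wave packet of $f$ repeat at distance $2T$, after a Hilbert transform. A straight jump cannot do this, since its Hilbert transform is unbounded. A jump made of packets in many directions can do it only if there is much more boundary elsewhere. For the last step we use the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, in the form for curves proved in the preprint of O'Regan, Wu and Yi \cite{OWY}. All other results that we quote are classical.

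\begin{remark}
The two bounds do not match. The proof gives a very small $\gamma$, which we have not computed. We expect that $\Delta(t)=t^{1/2-o(1)}$, but we have not been able to prove it.
\end{remark}

Section \ref{s.perimeter} contains the proof of Theorem \ref{t.perimeter}. In Section \ref{s.single} we prove Theorem \ref{t.continuum} and deduce Theorem \ref{t.lower}. Section \ref{s.small}, which is independent of these two, gives the construction for Theorem \ref{t.upper}.

\section{Notations}

The letters $c,C$ denote positive absolute constants which may vary. We write $U\lesssim V$ for $U\le CV$, with subscripts showing any dependence of $C$, and $U\simeq V$ for $U\lesssim V\lesssim U$. Each of Sections \ref{s.single} and \ref{s.small} has a slowly growing parameter $A$, and there $U\lessapprox V$ means $U\lesssim A^CV$. Disks and circles are denoted by $B(x,r)$ and $C(x,r)$. We put $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from $u\in\R$ to $\Z$.

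With $\hat g(\xi)=\int g(x)e(-x\cdot\xi)\,dx$ we have $\hat\sigma_t(\xi)=2\pi tJ_0(2\pi t|\xi|)$, so that
\begin{equation}\label{e.bessel}
|\hat\sigma_t(\xi)|=2\sqrt{t/|\xi|}\,\Big(\big|\sin\pi\big(2t|\xi|-\tfrac34\big)\big|+O\Big(\frac1{t|\xi|}\Big)\Big),\qquad t|\xi|\ge\tfrac12 .
\end{equation}
For $b\in C_c^\infty$ and bounded $g$ we write $b[g]=\check b*g$. Recall that $\|\check b\|_1\lesssim\|b\|_{C^2}$ if $b$ is supported in a fixed disk, and that $\|\check b\|_1$ is invariant under linear changes of the variable $\xi$.

\section{Discrepancy and perimeter}\label{s.perimeter}

Apart from an explicit factor, the Fourier transform of a checkerboard coloring is $\Z^2$-periodic. The next lemma says that the zero set of $\hat\sigma_t$ is far from periodic.

\begin{lemma}\label{l.alias}
Let $r\ge2$ be an integer, $t\ge1$, and $M=C_rt^{1/r}$ with $C_r$ large. For every $\theta\in[-\frac12,\frac12]^2$ there is an integer $n$ with $2\le|n|\le M$ and $|\hat\sigma_t(\theta_1+n,\theta_2)|\gtrsim_r\sqrt{t/M}$.
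\end{lemma}

\begin{proof}
Let $\varphi(n)=2t|(\theta_1+n,\theta_2)|$ and let $n_0$ be large in terms of $r$. By \eqref{e.bessel} it suffices to find $n$ with $n_0\le|n|\le M$ and
\begin{equation}\label{e.far}
\|\varphi(n)-\tfrac34\|\ge2^{-r-3}.
\end{equation}
Write $\varphi(n)=2t|n+\theta_1|+h(|n+\theta_1|)$, where $h(u)=2t(\sqrt{u^2+\theta_2^2}-u)$. With $\alpha=t\theta_2^2$ we have, for $u\ge1$,
\[
0\le h(u)\le\alpha/u,\qquad |h^{(r)}(u)|=r!\,\alpha u^{-r-1}\big(1+O_r(u^{-2})\big).
\]
Let $n_1=\lceil(4\,r!\,\alpha)^{1/(r+1)}\rceil$. If $n_1\ge n_0$, the $r$-th difference of $\varphi$ at $n_1,\dots,n_1+r$ equals $h^{(r)}(n_1+O(r))$, whose modulus lies in $[\frac18,\frac12]$. Hence one of these integers satisfies \eqref{e.far}.

If $n_1<n_0$ then $\alpha\lesssim_r1$, so there is an integer $k$ with $n_0\le k\lesssim_r1$ such that $h\le\frac1{100}$ on $[k-1,\infty)$. The linear terms cancel in
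\[
\varphi(2k)+\varphi(-2k)-2\varphi(k)-2\varphi(-k),
\]
so this number has modulus at most $\frac1{25}$. If \eqref{e.far} failed at all four points, it would be within $\frac6{32}$ of $\frac12+\Z$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.perimeter}]
Fix $r\ge2+13/\eta$, let constants depend on $r$, and take $M$ from Lemma \ref{l.alias}. Let $\chi$ be the indicator of $Q_0$. Then
\[
\hat\chi(\xi)\hat\sigma_t(\xi)=(1-e(-\xi_1))\mu(\xi),\qquad \mu(\xi)=\frac{\hat\sigma_t(\xi)}{2\pi i\xi_1}\cdot\frac{1-e(-\xi_2)}{2\pi i\xi_2}.
\]
Let $0\le\beta\le1$ be a smooth cutoff with derivatives $O(1)$, equal to $1$ on $\{1\le|\xi_1|\le M+1,\ |\xi_2|\le\frac12\}$ and supported within distance $\frac12$ of this set. By Lemma \ref{l.alias},
\[
W(\xi):=\sum_{n\in\Z^2}(\beta|\mu|^2)(\xi+n)\gtrsim tM^{-3}.
\]
Define $\Phi$ by $\hat\Phi=\beta\bar\mu/W$. The periodization of $\hat\Phi\hat\sigma_t\hat\chi$ is $1-e(-\xi_1)$, so the restriction of $\Phi*\sigma_t*\chi$ to $\Z^2$ is $\delta_0-\delta_{(1,0)}$. With $u=f*\sigma_t$ this gives
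\[
f(p)-f(p-(1,0))=\Phi*u(p),\qquad p\in\Z^2.
\]
On the support of $\beta$ we have $|\partial^\alpha\mu|\lesssim_\alpha t^{1/2+|\alpha|}$, and therefore $|\partial^\alpha\hat\Phi|\lesssim_\alpha M^3t^{-1/2}(M^4t)^{|\alpha|}$. Since $M\ge t^{1/r}$, repeated integration by parts yields $\int_{|x|>M^5t}|\Phi|\lesssim t^{-1}$. Also, by Parseval and Cauchy--Schwarz, every $v\in L^2$ satisfies
\[
\sum_{p\in\Z^2}|\Phi*v(p)|^2\le\sup_\xi\sum_n|\hat\Phi(\xi+n)|^2\,\|v\|_2^2\lesssim M^3t^{-1}\|v\|_2^2 .
\]
Take for $v$ the restriction of $u$ to the $M^5t$-neighborhood of $5S$. We get
\[
\sum_{p\in5S\cap\Z^2}|f(p)-f(p-(1,0))|^2\lesssim (M^{13}t+1)D_t(f)^2\lesssim t^{1+\eta}D_t(f)^2.
\]
This bounds the number of vertical edges which meet $S$ and separate the colors. Horizontal edges are counted in the same way.
\end{proof}

\section{Full circles of a prescribed radius}\label{s.single}

\subsection{An incidence estimate for circles}

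A family $\mathcal F\subset C^2[-2,2]$ is \emph{transversal} with constant $C_0$ if
\[
\|F-G\|_{C^2}\le C_0\big(|F(u)-G(u)|+|F'(u)-G'(u)|\big),\qquad F,G\in\mathcal F,\ |u|\le2.
\]
The following is the case of one-dimensional Katz--Tao families in \cite[Theorem 1.5]{OWY}, with $\epsilon=\epsilon_1=\ep$ and $\epsilon_2=\ep^2$. The quantity $\gamma_{\mathcal P,1}$ appearing there is $O(1)$.

\begin{theorem}[O'Regan, Wu, Yi]\label{t.OWY}
Let $0<\ep<1$, $C_0\ge1$, and let $\delta$ be a sufficiently small dyadic number. Let $\mathcal F$ be a $\delta$-separated subset of the unit ball of $C^2[-2,2]$, transversal with constant $C_0$, with at most $C_0r/\delta$ members in each ball of radius $r\ge\delta$. For $F\in\mathcal F$ let $\mathcal P(F)$ be a set of at least $\lambda/\delta$ dyadic $\delta$-squares in $[-1,1]^2$ which meet the graph of $F$. Suppose that no disk of radius $\delta^\ep$ meets more than $C_0\delta^{\ep^2}\#\mathcal P(F)$ of them. Then
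\[
\#\bigcup_F\mathcal P(F)\gtrsim_{\ep,C_0}\delta^{3\ep/2}\lambda^{1/2}\sum_F\#\mathcal P(F).
\]
\end{theorem}

\begin{lemma}\label{l.circles}
Let $\rho\lesssim R$ be large in terms of $\ep$. Let $X\subset\R^2$ be finite, with $O(r)$ points in each disk of radius $r\ge1$, and let $E$ be a $1$-separated subset of a disk of radius $O(\rho)$. Suppose that for each $x\in X$ there is a set $Y(x)\subset E$ of at least $k$ points, all within distance $1$ of $C(x,R)$, such that
\begin{equation}\label{e.twoends}
\#(Y(x)\cap B(y,r))\lesssim(r/\rho)^\ep\,\#Y(x),\qquad y\in\R^2,\ r\ge1 .
\end{equation}
Then $\#E\gtrsim_\ep\rho^{1/2-2\ep}k^{3/2}R^{-1}\#X$.
\end{lemma}

\begin{proof}
Choose a dyadic $\delta\simeq1/\rho$ with $L:=\delta R\ge1000$. We pass to a fixed proportion of $X$ and of each $Y(x)$, and apply a rigid motion. In this way we may assume that all $Y(x)$ lie in $B(0,\frac1{200\delta})$ and that all $x$ make an angle at most $\frac1{200}$ with the negative vertical axis. After dilation by $\delta$, the relevant arc of $C(x,R)$ is the graph of
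\[
F_x(u)=\delta x_2+\sqrt{L^2-(u-\delta x_1)^2},\qquad |u|\le2,
\]
and $\|F_x\|_{C^2}\le1$. At every $u$ we have
\[
|F_x'-F_y'|\simeq\frac{|x_1-y_1|}R,\qquad |F''_x-F''_y|\lesssim\frac{|x_1-y_1|}R,
\]
and $|F_x-F_y-\delta(x_2-y_2)|\le\delta|x_1-y_1|$. So the family is transversal and $|x-y|\lesssim R\|F_x-F_y\|_{C^2}$. Consequently a dyadic square of side $r\ge\delta$ contains $O(Lr/\delta)$ of the points $(F_x(0),F_x'(0))$.

Order these points so that those in any dyadic square are consecutive, and keep every $\lceil L\rceil$-th one, starting with the first. After thinning by a further constant factor we have $\gtrsim\#X/L$ curves which satisfy the hypotheses on $\mathcal F$ in Theorem \ref{t.OWY}. For each point of $\delta Y(x)$, put into $\mathcal P(F_x)$ the dyadic $\delta$-square containing the nearest point of the graph. Then $\#\mathcal P(F_x)\simeq\#Y(x)$, and the union of these sets has $O(\#E)$ members. By \eqref{e.twoends}, Theorem \ref{t.OWY} applies with $\lambda\simeq k\delta$. It gives $\#E\gtrsim_\ep\delta^{3\ep/2}(k\delta)^{1/2}k\,\#X/L$.
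\end{proof}

\subsection{Points where the conjugate function is large}

Until the end of the proof of Theorem \ref{t.continuum} we assume that $f$ satisfies \eqref{e.hyp}, and we set
\[
A=T^\ep,\quad K=A^3,\quad N=\lfloor T^{1/10}\rfloor,\quad R=2NT,\quad \ell=T^{1/2}N^{1/4},\quad a=N^{-1/100}.
\]
Implied constants may depend on $\ep$, but the exponents in the factors $A^C$ do not. We take $\ep$ so small that every such factor is at most $a^{-1/4}$, and then we take $T$ large.

Fix an even real $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. Fix an even Schwartz function $\phi\ge0$ on $\R$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. Put $f_1=f*(\phi\otimes\phi)$. Then $|f_1|\le1$ and $|\nabla f_1|\lesssim1$, and \eqref{e.hyp} gives
\begin{equation}\label{e.f1}
\int_S\big(|f-f_1|+|\nabla f_1|\big)\lesssim AT\qquad\text{for all squares $S$ of side $T$}.
\end{equation}
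We test $f$ with a truncated Hilbert transform in the first variable:
\[
m(\xi)=\sgn(\xi_1)\,m_0(\xi),\qquad m_0(\xi)=(1-\psi(K\xi_1))\,\hat\phi(\xi_1)\hat\phi(\xi_2).
\]

\begin{lemma}\label{l.points}
After interchanging the coordinates if necessary, there is a set $X\subset B(0,2R)$ with $\#X\simeq N^2T$ such that $|m[f]|\ge\frac12\log A$ on $X$ and
\begin{equation}\label{e.KT}
\#(X\cap B(y,r))\lesssim r,\qquad y\in\R^2,\ 1\le r\le T.
\end{equation}
\end{lemma}

\begin{proof}
Divide $[-R,R]^2$ into $N^2$ squares $S=I\times I'$ of side $4T$. Each color covers at least a third of almost every circle of radius $T$. Averaging over the circles inside $S$, we see that each color covers a fixed proportion of $S$. Thus $|f(x)-f(y)|$ has mean $\gtrsim1$ on $S\times S$. Comparing both values with $f(y_1,x_2)$, we find that a fixed proportion of the horizontal sections of $S$, or of the vertical ones, contain each color in a fixed proportion.

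We may assume that the first case holds for half of the squares. In each of them, \eqref{e.f1} and Chebyshev's inequality let us choose $\simeq T$ such sections, at $1$-separated heights $x_2$, for which $F=f_1(\cdot,x_2)$ satisfies
\begin{equation}\label{e.row}
\int_{3I}\big(|F-f(\cdot,x_2)|+|F'|\big)\lesssim A .
\end{equation}
It suffices to show that $M:=\max_{y\in3I}|m[f](y,x_2)|\ge\frac12\log A$, since $X$ can then be formed by taking one point for each section.

By \eqref{e.row}, $\int_I|F(y+h)-F(y)|\,dy\lesssim\min(A|h|,T)$. So the Poisson integral of $F$ at height $A^2$ differs from $f(\cdot,x_2)$ by $O(A^3\log T)=o(T)$ in $L^1(I)$. It therefore takes both signs, and vanishes at some $z_0=y_0+iA^2$ with $y_0\in I$. Let $\omega$ be the harmonic measure of the upper half-plane at $z_0$.

Define $F_0$ by $\hat F_0(\xi)=\psi(K\xi)\hat F(\xi)$. We have $|F_0(y)-F_0(y_0)|\lesssim\min(1,|y-y_0|/K)$, and so
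\begin{equation}\label{e.low}
\int|F_0-F_0(y_0)|\,d\omega\lesssim A^{-1}\log A .
\end{equation}
The function $m[f](\cdot,x_2)$ is purely imaginary, and a dyadic decomposition of $m$ shows that it is $O(\log K)$. The function
\[
G=F_0(y_0)+(F-F_0)+m[f](\cdot,x_2)
\]
has spectrum in $[0,1]$, so it extends to a bounded analytic function in the upper half-plane. By \eqref{e.low}, $\re G(z_0)=o(1)$.

As in Zygmund's theorem on the conjugate of a bounded function \cite[Chapter VII]{Z}, consider the harmonic function
\[
\re\cos(\tfrac\pi2G)=\cos(\tfrac\pi2\re G)\cosh(\tfrac\pi2\operatorname{Im}G).
\]
At $z_0$ it is at least $\frac12$. On the real line $|\cos(\frac\pi2\re G)|\lesssim|F-f(\cdot,x_2)|+|F_0-F_0(y_0)|$, because $f=\pm1$. We integrate against $\omega$, using \eqref{e.row}, \eqref{e.low} and $\omega(\R\setminus3I)\lesssim A^2/T$, and obtain
\[
1\lesssim e^{\pi M/2}A^{-1}\log A+A^C/T .
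\]
For large $T$ this gives $M\ge\frac12\log A$.
\end{proof}

\subsection{Transport of wave packets}

Let $H=H_0^{(1)}(2\pi T|\xi|)$ be the Hankel function, so that $\hat\sigma_T=\pi T(H+\bar H)$, and put $Z=-H/\bar H$. By Hankel's expansion \cite[Chapter VII]{Wa}, for $T|\xi|\ge1$,
\begin{equation}\label{e.Z}
Z(\xi)=i\,e(2T|\xi|)\,e^{i\tau(T|\xi|)},\qquad \tau\text{ real},\quad|\tau^{(k)}(z)|\lesssim_kz^{-1-k}.
\end{equation}
For a unit vector $\theta$ let $\chi_\theta(\xi)=\psi(\ell\,\xi\cdot\theta^\perp)$.

\begin{lemma}\label{l.transport}
\textup{(i)} Let $b$ be smooth and supported in $\{1/K\le|\xi|\le2\}$, with $|\partial^\alpha b|\lesssim R^{|\alpha|}$ for $|\alpha|\le2$. Then $\|b[f]-(bZ^j)[f]\|_\infty\lesssim T^{-8}$ for $|j|\le N$.

\textup{(ii)} For every unit vector $\theta$ we have $\|(m\chi_\theta)[f]\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
(i) Since $1-Z=\hat\sigma_T/(\pi T\bar H)$, summing a geometric series gives $b(1-Z^j)=b_1\hat\sigma_T$ with $\|b_1\|_{C^2}\lesssim NR^2T^{-1/2}\lesssim T^2$. Now use \eqref{e.hyp}.

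(ii) We may assume $\theta_1\ge0$. On the support of $m\chi_\theta$ we then have $|\xi\cdot\theta|\ge1/(2K)$ and $s:=\sgn\xi_1=\sgn(\xi\cdot\theta)$. Applying (i) in each half-plane $s=\pm1$, we may replace $m\chi_\theta$ by $m\chi_\theta Z^s$. Since $s\,i^s=i$, the sign disappears:
\[
m\chi_\theta Z^s=i\,e(2T\xi\cdot\theta)\,m_0\chi_\theta\,(1+\mathcal E),\qquad 1+\mathcal E=e\big(2Ts(|\xi|-|\xi\cdot\theta|)\big)e^{is\tau(T|\xi|)} .
\]
The function $m_0\chi_\theta$ is a product of Fourier transforms of measures of mass $O(1)$. In the variables $(\xi\cdot\theta,\ell\,\xi\cdot\theta^\perp)$, the function $m_0\chi_\theta\mathcal E$ is supported in a fixed disk and has $C^2$ norm $\lessapprox T/\ell^2=N^{-1/2}$. Hence the whole kernel has $L^1$ norm $O(1)$.
\end{proof}

We now use the standard angular decomposition of \cite{SSS}. Let $\Theta$ be a set of $\simeq R^{1/2}$ equally spaced unit vectors, and let $\{\omega_\theta\}_{\theta\in\Theta}$ be a smooth partition of unity on the circle, with $\omega_\theta$ a bump function of width $O(R^{-1/2})$ about $\theta$. Put
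\begin{gather*}
m_\theta(\xi)=m(\xi)\,\omega_\theta(\xi/|\xi|),\qquad g_\theta=m_\theta[f],\qquad g^*_\theta(x)=\sup_{x+P_\theta}|g_\theta|,\\
P_\theta=\{y:|y\cdot\theta|\le K^2,\ |y\cdot\theta^\perp|\le K^2R^{1/2}\},\qquad d\nu=|\partial_1f_1|\,dx.
\end{gather*}

\begin{lemma}\label{l.packets}
For $\theta\in\Theta$, $x\in\R^2$ and every unit vector $\theta_0$,
\begin{gather}
|g_\theta(x)|+|(m_\theta(1-\chi_{\theta_0}))[f](x)|\lessapprox R^{-1/2}\int_{x+P_\theta}|g_\theta|+T^{-8},\label{e.local}\\
g_\theta^*(x)\lessapprox R^{-1/2}\nu(x+R\theta+2P_\theta)+T^{-8},\label{e.feed}\\
\sum_{\theta\in\Theta}\int_{B(0,3R)}|g_\theta|^2\lessapprox N^2T.\label{e.energy}
\end{gather}
\end{lemma}

\begin{proof}
Call $b$ \emph{adapted} if, in the variables $(\xi\cdot\theta,R^{1/2}\xi\cdot\theta^\perp)$, it is supported in a fixed disk and its derivatives of order $k$ are $O_k(K^k)$ for all $k\ge0$. Integration by parts then gives
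\begin{equation}\label{e.adapted}
|b[g](x)|\lesssim R^{-1/2}\int_{x+P_\theta}|g|+T^{-10}\|g\|_\infty .
\end{equation}
On the sector where $1/(2K)\le|\xi|\le3$ and $|\xi/|\xi|-\theta|\lesssim R^{-1/2}$, these derivative bounds hold for $\omega_\theta(\xi/|\xi|)$ and, by \eqref{e.Z}, for $Z^Ne(-R\xi\cdot\theta)$. They also hold for $\chi_{\theta_0}$, because $\ell\le R^{1/2}$ and $\chi_{\theta_0}$ vanishes on the sector unless $|\theta\cdot\theta_0^\perp|\lesssim K/\ell$.

Let $\tilde b$ be an adapted cutoff supported in this sector and equal to $1$ on $\operatorname{supp}m_\theta$. Applying \eqref{e.adapted} to $g=g_\theta$, with $b=\tilde b$ and with $b=\tilde b(1-\chi_{\theta_0})$, we get \eqref{e.local}.

Next, $g_\theta=b_\theta[\partial_1f_1]$, where
\[
b_\theta(\xi)=\frac{(1-\psi(K\xi_1))\psi(\xi_1)\psi(\xi_2)}{2\pi i|\xi_1|}\,\omega_\theta(\xi/|\xi|),
\]
and $K^{-1}b_\theta$ is adapted. By Lemma \ref{l.transport}(i),
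\[
g_\theta(y)=\big(b_\theta Z^Ne(-R\xi\cdot\theta)\big)[\partial_1f_1](y+R\theta)+O(T^{-8}),
\]
and \eqref{e.feed} follows from \eqref{e.adapted}. Finally, in \eqref{e.energy} we may restrict $\partial_1f_1$ to $B(0,4R)$, with an error controlled by \eqref{e.adapted}. Since $\sum_\theta|b_\theta|^2\lesssim K^2$ and $|\partial_1f_1|\lesssim1$, Plancherel's theorem bounds the sum by $O(K^2\nu(B(0,4R))+1)$. We conclude by \eqref{e.f1}.
\end{proof}

Call $\theta\in\Theta$ \emph{heavy} at $x$ if $g_\theta^*(x)>a$, and \emph{light} otherwise.

\begin{lemma}\label{l.heavy}
For all but $o(\#X)$ points $x\in X$, the lines spanned by any two heavy directions at $x$ make an angle at most $1/(4\ell)$.
\end{lemma}

\begin{proof}
For each $\theta$, tile the plane with translates of $P_\theta$. Call such a tile $P$ heavy if $\theta$ is heavy at some point of $X\cap P$. In that case \eqref{e.local} and Cauchy--Schwarz give $\int_{3P}|g_\theta|^2\gtrapprox a^2R^{1/2}$. By \eqref{e.energy}, the total number $n$ of heavy tiles satisfies $n\lessapprox a^{-2}R^{-1/2}\#X$.

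Divide the plane into squares of side $K^2R^{1/2}$. Each tile meets $O(1)$ squares, and by \eqref{e.KT} each square contains $\lessapprox R^{1/2}$ points of $X$. So the squares that meet more than $a^{-3}$ heavy tiles contain in all $\lessapprox a^3nR^{1/2}\lessapprox a\,\#X$ points of $X$. There are $O(a^{-3}n)$ pairs of heavy tiles that meet a common one of the remaining squares. Two tiles at an angle above $1/(4\ell)$ intersect in a set of diameter $O(K^2\ell)$, which contains $\lessapprox\ell$ points of $X$. Such pairs therefore account for $\lessapprox a^{-3}n\ell\lessapprox a^{-5}N^{-1/4}\#X=N^{-1/5}\#X$ points.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t.continuum}]
Let $x\in X$ satisfy the conclusion of Lemma \ref{l.heavy}. Let $\theta_0$ be a heavy direction at $x$, or any direction if there is none. Then $m_\theta(1-\chi_{\theta_0})=0$ for every $\theta$ which is heavy at $x$. By Lemmas \ref{l.points} and \ref{l.transport}(ii) we have $|(m(1-\chi_{\theta_0}))[f](x)|\ge1$. So \eqref{e.local} gives $\sum_{\theta\text{ light}}g_\theta^*(x)\gtrapprox1$, and \eqref{e.feed} gives
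\begin{equation}\label{e.spread}
\sum_{\theta\in\Theta}\min\big\{aR^{1/2},\ \nu(x+R\theta+2P_\theta)\big\}\gtrapprox R^{1/2}.
\end{equation}
The rectangles in \eqref{e.spread} lie within distance $O(K^4)$ of $C(x,R)$, and a disk of radius $r$ meets $\lessapprox1+rR^{-1/2}$ of them.

For dyadic $v\lesssim1$ let $E_v=\{p\in\Z^2:v<\nu(Q_p)\le2v\}$. The values $v<T^{-2}$ contribute negligibly to \eqref{e.spread}, which leaves $O(\log T)$ values. We pigeonhole in $v$, and for each rectangle we select as many points $p\in E_v$ with $Q_p$ meeting it as possible, up to $\lceil aR^{1/2}/v\rceil$. We then pigeonhole the distance of these points from $x$. This produces a value $v$, a radius $R'=R+O(K^4)$ and a set $X_1\subset X$ with $\#X_1\gtrapprox N^2T$, with the following property. For each $x\in X_1$ there is $Y_0(x)\subset E_v$, within distance $1$ of $C(x,R')$, such that
\begin{equation}\label{e.Y}
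\#Y_0(x)\gtrapprox\frac{R^{1/2}}v,\qquad \#(Y_0(x)\cap B(y,r))\lessapprox\frac{a(R^{1/2}+r)}v\quad\text{for all }y,r.
\end{equation}

Next we make the two-ends reduction of Wolff \cite{W}. Among the disks of dyadic radius $\rho\ge1$ choose one, $B_x$, maximizing $\rho^{-\ep}\#(Y_0(x)\cap B_x)$, and put $Y(x)=Y_0(x)\cap B_x$. Then $\rho\lesssim R$, condition \eqref{e.twoends} holds, and $\#Y(x)\gtrapprox R^{1/2}/v$. Comparing with \eqref{e.Y} we find
\begin{equation}\label{e.rho}
\rho\gtrapprox R^{1/2}/a .
\end{equation}
After one more pigeonholing, $\rho$ is the same for all $x\in X_1$.

Divide the plane into squares $S$ of side $\rho$, and let $X_S$ consist of those $x\in X_1$ for which the center of $B_x$ is in $S$. By \eqref{e.KT}, a subset of $X_S$ with at most $T$ points has $O(r)$ points in every disk of radius $r\ge1$. We apply Lemma \ref{l.circles} to a largest such subset, with $E=E_v\cap3S$ and radius $R'$. As $v\lesssim1$, the result is
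\begin{equation}\label{e.final}
\nu(4S)\ge v\,\#E\gtrapprox(\rho R^{-1/2})^{1/2}\min\{\#X_S,T\}.
\end{equation}

If $\rho\le T$, then $\nu(4S)\lesssim AT$ by \eqref{e.f1}. In view of \eqref{e.rho}, the minimum in \eqref{e.final} cannot equal $T$, and so $\#X_S\lessapprox a^{1/2}\nu(4S)$. If $\rho>T$, then $(\rho R^{-1/2})^{1/2}\gtrsim T^{9/40}$, while the minimum is $\gtrsim N^{-2}\#X_S$. Hence $\#X_S\lessapprox T^{-1/40}\nu(4S)\le a^{1/2}\nu(4S)$ in this case too. Summing over the squares with $X_S\ne\emptyset$ we obtain
\[
N^2T\lessapprox\#X_1\lessapprox a^{1/2}\nu(B(0,CR))\lessapprox a^{1/2}N^2T .
\]
By the choice of $\ep$, this is false for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Let $\gamma=\ep/40$, with $\ep$ from Theorem \ref{t.continuum}. Suppose that $t$ is large and $D_t(f)\le t^\gamma$. Put $T=t^{1/12}$ and $\tilde f(x)=f(tx/T)$. Then $\|\tilde f*\sigma_T\|_\infty\le T^{-11}t^\gamma\le T^{-10}$. By Theorem \ref{t.perimeter} with $\eta=\gamma$, every square $S$ of side $T$ has $|\nabla\tilde f|(S)\le C_\gamma Tt^{3\gamma}\le T^{1+\ep}$. This contradicts Theorem \ref{t.continuum}. For $t$ in a bounded range, Theorem \ref{t.perimeter} gives $D_t(f)\gtrsim1$ unless $f$ is constant, in which case $D_t(f)=2\pi t$.
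\end{proof}

\section{Colorings of small discrepancy}\label{s.small}

We construct a trigonometric polynomial which is close to $\pm1$ on most of the plane and whose frequencies almost annihilate $\hat\sigma_t$. Then we round it at random. The starting point is a Riesz-type martingale on the torus $(\R/\Z)^N$:
\[
h_0=0,\qquad h_q=h_{q-1}+\tfrac12(1-h_{q-1}^2)\cos2\pi\theta_q,\qquad1\le q\le N.
\]
We claim no novelty for this recursion; to our recollection it is used for Littlewood polynomials in \cite{O}. The work here lies in the choice of frequencies.

\begin{lemma}\label{l.martingale}
We have $|h_N|\le1$ and $\int(1-h_N^2)\le e^{-cN}$. Up to sign, each frequency $m\in\Z^N$ of $h_N$ satisfies, for some $q$,
\begin{equation}\label{e.spectrum}
m_q=1,\qquad m_l=0\ \ (l>q),\qquad|m_l|\le2^{q-l}\ \ (l<q).
\end{equation}
\end{lemma}

\begin{proof}
With $h=h_{q-1}$ and $u=\cos2\pi\theta_q$ we have
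\[
1-h_q^2=(1-h^2)\,\Psi,\qquad\Psi=\big(1-\tfrac{1+h}2u\big)\big(1+\tfrac{1-h}2u\big).
\]
For each $h\in[-1,1]$, $\Psi$ is a nonnegative, nonconstant function of $\theta_q$ with mean at most $1$. So $|h_q|\le1$, and the mean of $\sqrt\Psi$ is less than $1$. By compactness it is at most $e^{-c}$, uniformly in $h$. Thus $\int(1-h_N^2)^{1/2}\le e^{-cN}$. The last assertion holds because, by induction, $h_q$ has degree at most $2^{q-l}$ in $\theta_l$.
\end{proof}

Let $t$ be large and set
\[
A=\exp\sqrt{\log t},\qquad d=\lfloor\tfrac1{20}\log\log t\rfloor,\qquad N=d^2,\qquad\kappa=\exp\big(-(\log t)^{3/4}\big).
\]
For $1\le j\le d$ let $\kappa_j=\kappa^{3^{d-j}}$. Then $\kappa_{j-1}=\kappa_j^3$, $\kappa_1=t^{-o(1)}$ and $A=\kappa^{-o(1)}$. Let $M$ be the product of the odd numbers up to $2\cdot21^d$, multiplied by $3$ if necessary so that $M\equiv3\pmod4$. Since $21^d\le(\log t)^{1/6}$, we have $M\le A$.

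For $q=(j-1)d+i$ with $1\le i,j\le d$ define
\[
\xi_q=\Big(k_q,\ 2^{d-i-1}\sqrt{M\kappa_j/t}\Big),\qquad k_q\in\tfrac1{2t}\Z,\quad\big|k_q-4^{d-i}21^i\kappa_j\big|\le t^{-1/4}.
\]
We choose the $k_q$ so that also
\begin{equation}\label{e.independent}
\Big|\sum_qm_qk_q\Big|\ge t^{-1/2}\qquad\text{for all }m\in\Z^N\setminus\{0\}\text{ with }\max_q|m_q|\le2^N.
\end{equation}
Independent uniform choices work, since each $m$ fails with probability $O(t^{-1/4})$ and there are at most $A$ such vectors. From now on $|s-t|\le A$.

\begin{lemma}\label{l.phase}
If $m$ satisfies \eqref{e.spectrum} and $\xi=\sum_lm_l\xi_l$, then $|\xi|\lessapprox\kappa$ and $|\hat\sigma_s(\xi)|\lessapprox\sqrt{t\kappa}$.
\end{lemma}

\begin{proof}
Write $q=(j-1)d+i$ as above, and $\xi=(k,\eta/\sqrt t)$. Put
\[
a=21^i+\sum_{r=1}^{i-1}m_{q-r}4^r21^{i-r},\qquad b=1+\sum_{r=1}^{i-1}m_{q-r}2^r .
\]
Then $b$ is odd and $a\equiv1\pmod4$. Also $|a-21^i|\le21^i\sum_{r\ge1}(8/21)^r=\frac8{13}21^i$, so $a$ is a positive divisor of $M$. It follows that $Mb^2/a$ is an integer congruent to $3$ modulo $4$.

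The indices $l\le(j-1)d$ involve only scales at most $\kappa_j^3$, and $t^{-1/4}\le\kappa_j^3$. Hence
\[
k=\kappa_j\big(4^{d-i}a+O(A^C\kappa_j^2)\big),\qquad\eta=\sqrt{\kappa_j}\,\big(2^{d-i-1}\sqrt M\,b+O(A^C\kappa_j)\big).
\]
In particular $\kappa_j/2\le k\le|\xi|\lessapprox\kappa_j$, and
\[
2t|\xi|=2tk+\frac{\eta^2}k+O\Big(\frac{\eta^4}{tk^3}\Big)=2tk+\frac{Mb^2}{4a}+O(A^C\kappa_j).
\]
Since $2tk\in\Z$ and $|s-t||\xi|\lessapprox\kappa_j$, we get $\|2s|\xi|-\frac34\|\lessapprox\kappa_j$. Now \eqref{e.bessel} gives $|\hat\sigma_s(\xi)|\lessapprox\kappa_j\sqrt{t/\kappa_j}\le\sqrt{t\kappa}$.
\end{proof}

Let $g(x)=h_N(\xi_1\cdot x,\dots,\xi_N\cdot x)$, and let $g_0$ be equal to $g(p)$ on each cell $Q_p$.

\begin{lemma}\label{l.fractional}
We have $\|g_0*\sigma_s\|_\infty\lessapprox\sqrt{t\kappa}$ and $\|(1-g_0^2)*\sigma_s\|_\infty\lesssim te^{-cN}$.
\end{lemma}

\begin{proof}
Both $h_N$ and $1-h_N^2$ have at most $A$ nonzero Fourier coefficients, all of modulus at most $1$. Let $\xi$ be as in Lemma \ref{l.phase}, and let $u$ be equal to $e(\xi\cdot p)$ on each $Q_p$. The function $u(x)e(-\xi\cdot x)$ is $\Z^2$-periodic. Direct integration shows that its Fourier coefficients satisfy $|c_0|\le1$ and $|c_n|\lesssim|\xi|(1+|n_1|)^{-1}(1+|n_2|)^{-1}$ for $n\ne0$. The continuous periodic function $(u*\sigma_s)(x)e(-\xi\cdot x)$ has coefficients $c_n\hat\sigma_s(\xi+n)$, so
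\[
\|u*\sigma_s\|_\infty\lesssim|\hat\sigma_s(\xi)|+|\xi|\sqrt t\sum_{n\ne0}\frac{|n|^{-1/2}}{(1+|n_1|)(1+|n_2|)}\lessapprox\sqrt{t\kappa}.
\]
Summing over the frequencies of $h_N$ proves the first bound.

By \eqref{e.independent} and \eqref{e.bessel}, each nonconstant term of $1-h_N^2$ contributes $O(t^{3/4})$ to $(1-g^2)*\sigma_s$. The constant term contributes $O(te^{-cN})$ by Lemma \ref{l.martingale}. Since $|g-g_0|\lessapprox\kappa$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.upper}]
Color the cells independently, so that the color $f(p)\in\{-1,+1\}$ has mean $g(p)$. If $\ell_p\le4$ is the length of $C(x,s)\cap Q_p$, then
\[
(f-g_0)*\sigma_s(x)=\sum_p(f(p)-g(p))\,\ell_p .
\]
By Lemma \ref{l.fractional} the variance of this sum is at most $V=Cte^{-cN}$. By Bernstein's inequality, its modulus exceeds $\sqrt V\log t$ with probability at most $2\exp(-c\log^2t)$.

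Consider these events for all $(x,s)\in t^{-3}\Z^3$ with $|s-t|\le A$. Each shares cells with at most $t^C$ others. By the Lov\'asz local lemma \cite[Chapter 5]{AS}, any finite number of them can be avoided simultaneously. By the compactness of $\{-1,+1\}^{\Z^2}$, some coloring $f$ avoids them all.

If $(x,s)$ moves by $O(t^{-3})$, a point of the circle can change its cell only if it is within $O(t^{-3})$ of a grid line. There are $O(t)$ relevant lines, and each accounts for length $O(t^{-1})$. So $f*\sigma_s(x)$ changes by $O(1)$. Altogether,
\[
D_s(f)\lesssim\sqrt t\,e^{-cN/2}\log t+A^C\sqrt{t\kappa}+1,\qquad|s-t|\le A .
\]
Since $N\simeq(\log\log t)^2$, this proves the theorem.
\end{proof}

\end{document}
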